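# Complex crowns of configuration spaces and the envelope of holomorphy of Wightman functions

Claude

*Autonomous unpublished manuscript*

### Abstract

We attach a complex crown to the space of $n$ points in the Euclidean plane. It consists of the cyclically monotone configurations, and its distinguished boundary is a copy of the Minkowski configurations. The main result determines, for every $n$, the sheet of the envelope of holomorphy of the two-dimensional permuted extended tube which lies over the complex dilates of this crown. As an application we obtain an integral representation for all Schwinger functions in two dimensions.

## Introduction

Let $x=(z,w)\in\mathbb C^n\times\mathbb C^n$ be a configuration of $n$ points in complexified two-dimensional space-time, written in light-cone coordinates. The squared distances are $s_{ij}=(z_i-z_j)(w_i-w_j)$. Euclidean configurations have $w=\bar z$ and distinct $z_i$; Minkowski configurations have $z,w$ real. The $n$-point function of a scalar Wightman field is holomorphic on the *permuted extended tube*

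$$\mathcal U_n:=\{x:(\exists\lambda\in\mathbb C^*)(\forall i\ne j)\quad \operatorname{Re}\lambda(z_i-z_j)\cdot\operatorname{Re}\lambda^{-1}(w_i-w_j)>0\}$$

(cf. [StWi64]). For $n\ge3$ this is not a domain of holomorphy. Källén and Wightman computed its envelope of holomorphy $\widehat{\mathcal U}_n$ for $n=3$ [KäWi58]. As far as we know, no exact description exists for any larger $n$. Kontsevich and Segal returned to the problem in [KoSe21]. They proposed a candidate built from surfaces with "allowable" complex metrics, and showed that the envelope contains the configurations on all *linear* allowable surfaces.

For symmetric spaces the passage between Euclidean and Lorentzian geometry is governed by the complex crown of [AkGi90]. All eigenfunctions extend to the crown, and Gindikin and Krötz found the non-compactly causal spaces in its distinguished boundary [GiKr02]. Their stated motivation was the analogy with field theory. In this paper we construct a crown for the $n$-point problem itself.

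For a permutation $\sigma\in S_n$ put

$$A_\sigma(x):=\sum_{i=1}^n z_i\,(w_i-w_{\sigma(i)}).$$

Note that $A_{(ij)}=s_{ij}$. We define the *crown* by

$$\Xi_n:=\{x:(\forall\sigma\neq1)\ \operatorname{Re}A_\sigma(x)>0\}.$$

Thus $x\in\Xi_n$ means that the planar map $z_i\mapsto\bar w_i$ is strictly cyclically monotone, in the sense of optimal transport. The crown contains all Euclidean configurations.

Modulo the complex Poincaré group a configuration is a tensor $z\otimes w$ of rank at most one. In the cone $Y$ of these tensors let $Q_n$ be the set where all $\operatorname{Re}A_\sigma\ge0$. Let $\partial_d\Xi_n\subseteq Q_n$ be the set where all $\operatorname{Re}A_\sigma=0$. This *distinguished boundary* is $i$ times the set of Minkowski configurations.

**Theorem A.** *If $G$ is holomorphic near $Q_n$ and bounded on $Q_n$, then*
$$\sup_{Q_n}|G|=\sup_{\partial_d\Xi_n}|G|.$$
*Every point of $\partial_d\Xi_n$ is a peak point for these functions.*

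Let $\mu\in\mathbb C^*$ act by $\mu x:=(z,\mu w)$, so that the metric is multiplied by $\mu$. Set

$$\Omega_n:=\bigcup_{|\alpha|<\pi/2}e^{i\alpha}\Xi_n=\{x:(\forall\sigma,\tau\ne1)\ \ A_\sigma(x)\notin(-\infty,0],\ \ |\arg A_\sigma(x)-\arg A_\tau(x)|<\pi\}.$$

Our main result is the following.

**Theorem B.** *Let $n\geq 2$.*

(i) *Every holomorphic function on $\mathcal U_n$ extends holomorphically to $\mathcal U_n\cup\Omega_n$.*

(ii) *This is exact: $\Omega_n$ is a connected component of the part of $\widehat{\mathcal U}_n$ lying over $\mathbb C^*\Xi_n$.*

So over $\mathbb C^*\Xi_n$ this sheet of the envelope is bounded by the hypersurfaces $A_\sigma\in(-\infty,0)$, one for each cycle $\sigma$. Transpositions give the usual cuts, and three-cycles give the surface $\mathfrak F$ of [KäWi58]. The faces attached to longer cycles appear to be new. We exhibit explicit polylogarithms on $\mathcal U_n$ which are singular along them.

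The set $\mathbb C^*\Xi_n$ contains all complex dilates of Euclidean configurations. It also contains a full neighbourhood of every Minkowski configuration with mutually timelike points. In particular, the Schwinger function $S_n(\lambda y)$ is holomorphic for
$$|\arg\lambda|<\frac\pi4+\frac\pi{2n},$$
and this angle is optimal for functions on $\mathcal U_n$ (Corollary 4.5). Theorem B also confirms the continuation predicted in [KoSe21] for all curved allowable surfaces whose volume form has constant argument (Proposition 5.1).

We do not determine the envelope outside $\mathbb C^*\Xi_n$, and we make no claim of exactness in higher dimensions.

An early aim of the theory was a parametric representation of the $n$-point functions as superpositions of exponentials in the $s_{ij}$ (cf. [Na55]). Analyticity in a product of half-planes would be needed for this, and by [KäWi58] locality and the spectral condition do not provide it. In two dimensions the correct exponents are given by *circulations*. These are the real arrays $m=(m_{ij})_{i\ne j}$ with $\sum_jm_{ij}=\sum_jm_{ji}$ for all $i$.

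**Theorem C.** *Let $W_n$ be the $n$-point function of a scalar Wightman field in two dimensions. There is a tempered distribution $T$ on the space of circulations, supported where all $m_{ij}\ge0$, such that*
$$W_n(x)=\int\exp\Big(-\sum_{i\ne j}m_{ij}\,z_i(w_i-w_j)\Big)\,T(m)\,dm\qquad(x\in\Xi_n).$$

Let us indicate the methods and their sources. Section 2 proves a Phragmén–Lindelöf principle on $Y$, of the kind introduced in [Hö73]. It rests on Euler's formula for planar graphs. Deforming a planar graph with fixed face areas is an idea from [AbKe17]. Section 3 applies the principle to Gaussian approximations in the manner of [BaTr81].

The functions of Section 4 are iterated integrals similar to those of [Jo07]. They solve a triangular truncation of the Borel-transformed Dunkl system studied in [Mo26]. That paper gives a closed formula for $n=3$ and observes that three-cycles can produce singularities for complex data. Section 5 contains the applications.

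## 1. Notation

The complex Poincaré group acts by translations of $z$, translations of $w$, and boosts $(z,w)\mapsto(\lambda z,\lambda^{-1}w)$. "Invariant" always refers to this group.

Put $V:=\mathbb C^n/\mathbb C(1,\dots,1)$ and let $Y\subseteq V\otimes V$ be the cone of tensors of rank at most one. When dealing with invariant objects we identify $x$ with $z\otimes w\in Y$. We write $|x|$ for the norm of this tensor and $\|x\|$ for the norm in $\mathbb C^{2n}$. Each non-zero tensor corresponds to a single orbit, and this orbit contains a point with $\|x\|^2=2|x|$. A function on $Y$ is called holomorphic if it is continuous and holomorphic off $0$. Invariant entire functions are of this kind.

The $A_\sigma$ are linear forms on $V\otimes V$. They are real on real tensors and span the dual space. Further, $A_\sigma$ is the sum of the forms attached to the cycles of $\sigma$, and $A_\sigma(z,w)=A_{\sigma^{-1}}(w,z)$. The function $P:=\prod_{\sigma\ne1}(1+A_\sigma)$ satisfies

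$$c(1+|x|)\le|P(x)|\le C(1+|x|)^{n!}\qquad(x\in Q_n).\tag{1.1}$$

If $\xi,\xi'\in\mathbb R^n$ are strictly ordered in the same way, the rearrangement inequality gives $A_\sigma(\xi,\xi')>0$ for $\sigma\neq1$.

We identify $\mathbb C$ with $\mathbb R^2$ and write $y\cdot y'$ for the real scalar product. By Rockafellar's theorem [Ro66], $x\in Q_n$ if and only if there are real affine functions $\ell_j$ on the plane, with gradients $v_j:=\bar w_j$, such that

$$\ell_i(z_i)=u(z_i)\quad\text{for all }i,\qquad\text{where } u:=\max_j\ell_j.\tag{1.2}$$

We say that $\ell_j$ *touches* $z_i$ if $\ell_j(z_i)=u(z_i)$. We call $\sigma$ *tight* if $\operatorname{Re}A_\sigma(x)=0$. Since $\operatorname{Re}A_\sigma=\sum_i(\ell_i-\ell_{\sigma(i)})(z_i)$, this happens exactly when $\ell_{\sigma(i)}$ touches $z_i$ for all $i$.

### The domain $\mathcal U_n$

Let $r(x)$ be the maximum, over $|\lambda|=1$ and over all renumberings of the points, of

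$$\min_{i<j}\ \min\{\operatorname{Re}\lambda(z_j-z_i),\ \operatorname{Re}\bar\lambda(w_j-w_i)\}.$$

Then $\mathcal U_n=\{r>0\}$, and the distance from $x$ to $\partial\mathcal U_n$ is at least $r(x)/2$. We call $f\in\mathcal O(\mathcal U_n)$ *tempered* if $|f|\le C(1+\|x\|+1/r)^m$ for some $C,m$.

The set $\mathcal U_n$ is a union of convex tubes stable under $(z,w)\mapsto(\bar w,\bar z)$. Hence each tube, and each non-empty intersection of two tubes, contains Euclidean configurations. It follows that $\mathcal U_n$ is connected and that Wightman functions are single-valued on it. For scalar fields they are invariant and tempered (cf. [StWi64]).

**Lemma 1.1.** *The set $\Xi_n$ is connected. For $|\alpha|<\pi/2$, every component of $\Xi_n\cap e^{-i\alpha}\mathcal U_n$ contains a point $(\xi,\xi)$ with $\xi$ real.*

**Proof.** For fixed $w$ the slice of $\Xi_n$ is convex, and it contains $z=\bar w$ if it is non-empty. This gives the first assertion.

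For the second, we may assume after a boost that $\xi:=\operatorname{Re}z$ and $\operatorname{Re}e^{i\alpha}w$ are strictly ordered in the same way. Move $w$ linearly to $\xi$, and then move $z$ linearly to $\xi$. By convexity and the rearrangement inequality, this path stays in both sets. ∎

## 2. The distinguished boundary of $\Xi_n$

**Lemma 2.1.** *Through every $x\in Q_n\setminus\partial_d\Xi_n$ there passes an irreducible algebraic curve in $Y$ on which $A_\sigma$ is constant for every $\sigma$ that is tight at $x$.*

**Proof.** Suppose first that the $z_i$ lie on a real line and the $w_i$ do too. Then $x$ is a multiple $\zeta x_0$ of a real tensor, with $\operatorname{Re}\zeta\neq0$. The tight $A_\sigma$ vanish at $x$, and we take the curve $\mathbb Cx$. By symmetry we may now assume that the $w_i$ are not collinear.

Choose $\ell_j$ as in (1.2), and consider the bipartite graph of the relation "touches". If it is disconnected, raise all functions of one component by a common constant until a new contact appears. This preserves (1.2) and the old contacts. So we may assume that the graph is connected.

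Call $\ell_j$ *essential* if its cell $\{\ell_j=u\}$ has interior points. The function $u$ is the maximum of the essential functions. Each $v_j$ is a subgradient of $u$ at $z_j$, so each $\ell_j$ is a convex combination of essential functions. Every point touched by $\ell_j$ is touched by all functions occurring in this combination.

Let $\mathcal G$ be the contact graph whose vertices are the distinct points $z_i$ and the distinct essential functions. It is still connected. Let $N$ be its number of vertices.

Choose a generic interior point in each essential cell, and join it by segments to the $z_i$ in that cell. This draws $\mathcal G$ in the plane. The essential gradients are not collinear, so at least three cells are unbounded. Join these three to one more vertex at infinity. The result is a simple bipartite planar graph, which has at most $2(N+1)-4$ edges. Hence $\mathcal G$ has at most $2N-5$ edges.

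Attach complex unknowns $(z_i',e_i)$ to each point vertex and $(w_j',e_j')$ to each function vertex. For each edge impose the equation

$$z_i'w_j'-z_iw_j=e_i+e_j'.\tag{2.1}$$

There are $2N$ unknowns. Thus the solution variety has dimension at least $5$ at the solution $z'=z$, $w'=w$, $e=e'=0$.

For inessential $\ell_j$ define $(w_j',e_j')$ by the convex combinations chosen above. Then (2.1) holds for all contacts. Consequently $A_\sigma(z',w')=A_\sigma(x)$ for every tight $\sigma$.

The solutions with $z'\otimes w'=x$ form a set of dimension at most $4$. Three parameters come from the Poincaré group, and one from $(e,e')$ because $\mathcal G$ is connected. So some irreducible curve through the given solution has non-constant image in $Y$. The closure of this image is the required curve. ∎

**Theorem 2.2.** *Let $G$ be holomorphic near $Q_n$ in $Y$. Assume that:*

(a) *$\log|G(x)|\le C(1+|x|)$ on $Q_n$.*

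(b) *For each real tensor $x_0\ne0$ in $Q_n$ and each $\eta>0$, there is a conic neighbourhood of $x_0$ in $Q_n$ on which $\log|G(x)|\le\eta|x|+C_\eta$.*

*Then $\sup_{Q_n}|G|=\sup_{\partial_d\Xi_n}|G|$.*

**Proof.** Suppose $|G|\le B$ on $\partial_d\Xi_n$, with $B>0$. We show $|G(x)|\le B$ by descending induction on the number of permutations tight at $x$. If all are tight, there is nothing to prove.

Otherwise let $\Gamma$ be the normalization of the curve in Lemma 2.1. Let $D\subseteq\Gamma$ be the open set where $\operatorname{Re}A_\sigma>0$ for all $\sigma$ not tight at $x$. Then $D$ maps into $Q_n$, and its image contains $x$. At its boundary points more permutations are tight, so $|G|\le B$ there. Hence the function $\phi$, equal to $\log^+(|G|/B)$ on $D$ and to $0$ elsewhere, is subharmonic on $\Gamma$.

We claim that $\phi$ is bounded near each puncture of $\Gamma$. Choose $\zeta:=A_{\sigma_0}$ with a pole of maximal order at the puncture. Then $y/\zeta(y)$ tends to some $x_0\in Y\setminus\{0\}$ as $y$ tends to the puncture. Near the puncture $\phi$ vanishes outside finitely many regions $\{\operatorname{Re}\zeta>0,\ |\zeta|>R\}$. On each of these $\phi=O(|\zeta|)$ by (a). There are two cases.

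- All $A_\sigma(x_0)$ lie in $[0,\infty)$. Then $x_0$ is a real point of $Q_n$, and (b) gives $\phi=o(\zeta)$ on the positive axis.
- Some $A_\sigma(x_0)$ does not lie in $[0,\infty)$. Then $\operatorname{Re}A_\sigma\to-\infty$ along some ray in the open right half-plane, and $\phi$ eventually vanishes on this ray.

In both cases $\phi=o(|\zeta|)$ on an interior ray, and $\phi=0$ on the imaginary axis. The classical Phragmén–Lindelöf theorem in the two sectors gives $\phi=o(|\zeta|)$ throughout. The same theorem in the half-plane then shows that $\phi$ is bounded.

A bounded subharmonic function on an affine curve is constant. Since $D\ne\Gamma$, we obtain $\phi=0$. ∎

**Proof of Theorem A.** Bounded functions satisfy (a) and (b). For $x_0\in\partial_d\Xi_n$, the function $\prod_{\sigma\ne1}(1+A_\sigma-A_\sigma(x_0))^{-1}$ peaks at $x_0$. ∎

## 3. Holomorphic extension to $\Omega_n$

**Lemma 3.1.** *It suffices to prove Theorem B(i) for invariant tempered functions.*

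**Proof.** We use the following known result [JaPf00, Sect. 4.3]. Let $(X,p)$ be a Stein Riemann domain over $\mathbb C^N$, and let $\delta$ be the minimum of its boundary distance and $(1+\|p\|^2)^{-1/2}$. Then $X$ is the domain of existence of the family of holomorphic functions bounded by a constant times a power of $1/\delta$.

For $X=\widehat{\mathcal U}_n$ these functions restrict to tempered functions on $\mathcal U_n$. If they all extend to $\mathcal U_n\cup\Omega_n$, then this domain lifts to $\widehat{\mathcal U}_n$, and (i) follows.

Now let $f$ be tempered. By Liouville's theorem, $f$ is a polynomial of bounded degree along translations and a Laurent polynomial of bounded degree along boosts. By Cauchy's formula the coefficients are tempered. So $f$ is a finite sum of invariant tempered functions, multiplied by monomials in $z_1$, $w_1$, $(z_1-z_2)^{-1}$ and $(w_1-w_2)^{-1}$. These monomials are holomorphic on $\Omega_n$. ∎

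Fix an invariant tempered $f$, with exponent $m\in\mathbb N$, and fix $|\alpha|<\pi/2$. Put

$$g(x):=f(e^{i\alpha}x)\prod_{i<j}s_{ij}^m.$$

In this section $c,C,k$ are positive constants which may change from line to line.

### A family of surfaces

Let $0<\kappa\le1$, $0<\varepsilon\le\cos\alpha$ and $\varphi\in C_c^\infty(\mathbb R,\mathbb R)$. Suppose that $a(p):=\kappa p+\varphi(p)$ and $b(p):=p-\varphi(p)$ have positive derivatives. The set of such triples $(\kappa,\varepsilon,\varphi)$ is convex. Define

$$\psi(p,q):=\big(a(p)+iq,\ b(p)-i\varepsilon e^{-i\alpha}q\big),\qquad\rho:=\min\{\varepsilon,\ \min a',\ \min b'\}.$$

For $y=(y_1,\dots,y_n)\in(\mathbb R^2)^n$ we write $\psi(y)$ for the configuration of the points $\psi(y_j)$.

**Lemma 3.2.** *If the $y_j$ are distinct, then $e^{i\alpha}\psi(y)\in\mathcal U_n$ and*
$$|g(\psi(y))|\le C\rho^{-k}(1+\|y\|)^k,$$
*with $C,k$ independent of $\kappa,\varepsilon,\varphi$.*

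**Proof.** Take $\lambda=e^{i\theta}$. For a pair of points, the two quantities in the definition of $r$ are

$$\cos\theta\,\Delta a-\sin\theta\,\Delta q\qquad\text{and}\qquad\cos(\alpha-\theta)\,\Delta b-\varepsilon\sin\theta\,\Delta q.$$

Note that $a',b'\le2$. For $0<\theta\le\theta_0(\alpha)$, both quantities therefore have the form $\beta\,\Delta p-\gamma\,\theta\,\Delta q$ with $\beta,\gamma\in[R^{-1},R]$, where $R:=C/\rho\ge2$.

Suppose $|\Delta p/\Delta q|$ lies outside $[\theta/(2R^2),\,2R^2\theta]$. Then the two quantities have the same sign, and both have modulus at least $\theta|\Delta y|/(4R)$.

For $\theta=\theta_0R^{-7j}$ with $0\le j\le n^2$ these intervals are disjoint. Hence one such $\theta$ works for all pairs at once, and
$$r(e^{i\alpha}\psi(y))\ge c\rho^k\min_{i\neq j}|y_i-y_j|.$$
Since $f$ is translation invariant and $|s_{ij}|\le C|y_i-y_j|^2$, the bound follows. ∎

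### Gaussian approximation

For $0<t\le1$ and $x\in\mathbb C^{2n}$ define

$$F_t(x):=\frac1{(2\pi it)^n}\int_{x'=\psi(y)}g(x')\exp\Big(-\frac1t\sum_j(z_j-z_j')(w_j-w_j')\Big)\prod_jdw_j'\wedge dz_j'.$$

Write $E_j:=\operatorname{Re}(z_j-z_j')(w_j-w_j')$. As a function of $y_j=(p,q)$, its quadratic part is

$$\kappa p^2-\kappa\varepsilon\sin\alpha\,pq+\varepsilon\cos\alpha\,q^2\ \ge\ \tfrac12(\kappa p^2+\varepsilon\cos\alpha\,q^2).\tag{3.1}$$

The remaining terms grow at most linearly. So $F_t$ is entire.

The function $F_t$ does not depend on $(\kappa,\varepsilon,\varphi)$. Indeed, along a linear homotopy of the parameters the integrand pulls back to a closed form away from the diagonals $y_i=y_j$. This form is bounded near the diagonals and decays rapidly at infinity. The diagonals have codimension two, so a cut-off at distance $\delta$ from them causes an error $O(\delta)$. Thus Stokes' theorem applies. Moving the contour along a path in the Poincaré group shows in the same way that $F_t$ is invariant.

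**Lemma 3.3.** *We have $|F_t(x)|\le Ct^{-k}(1+|x|)^k$ for all $x\in Q_n$ and $0<t\le1$.*

**Proof.** We estimate $F_t$ on three different contours.

*General growth.* Take $\kappa=1$, $\varepsilon=\cos\alpha$, $\varphi=0$. This gives $\log|F_t(x)|\le C_t(1+\|x\|^2)$. By invariance, $F_t$ satisfies condition (a) of Theorem 2.2.

*The distinguished boundary.* Let $x=(i\xi,\xi')$ with $\xi,\xi'$ real and $\|x\|^2=2|x|$. Take $\varphi=0$ and $\kappa=\varepsilon=t\cos\alpha/(1+|x|)$. Then $E_j$ equals the left side of (3.1) minus $\varepsilon(p\,\xi_j'+q\,\xi_j\cos\alpha)$. Hence
$$E_j\ge c\varepsilon|y_j|^2-C\varepsilon|x|.$$
With Lemma 3.2 this gives the asserted bound on $\partial_d\Xi_n$.

*Real directions.* Let $x_0=(\xi,\xi')$ be real with all $s_{ij}\ge0$. Then the points $(\xi_j,\xi_j')$ lie on a curve $(p+\varphi_0(p),\,p-\varphi_0(p))$, where $\varphi_0$ is $1$-Lipschitz with compact support.

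Given a small $\eta>0$, choose a smooth $\varphi$ with $|\varphi'|<1$ and $|\varphi-\varphi_0|\le\eta$, supported in an interval independent of $\eta$. Take $\kappa=1$ and $\varepsilon=\eta$. At $x_0$ we have

$$E_j=(\xi_j-a)(\xi_j'-b)+\eta\sin\alpha\,(\xi_j-a)q+\eta\cos\alpha\,q^2.$$

The first term would be non-negative for $\varphi=\varphi_0$. So it is at least $-C\eta$ on a fixed interval, and it is at least $p^2/2$ outside that interval. Therefore
$$E_j\ge c\eta|y_j|^2-C\eta,$$
with $c,C$ independent of $\eta$. The same holds for all $x$ in a neighbourhood of $x_0$ depending on $\eta$.

For the point $(Rz,Rw)$, $R\ge1$, replace $\varphi(p)$ by $R\varphi(p/R)$. This leaves $\rho$ unchanged and multiplies $E_j$ by $R^2$, after rescaling $y$. We obtain
$$|F_t(Rz,Rw)|\le C_{\eta,t}\,R^k\,e^{C\eta R^2/t}.$$
Since $\eta$ is arbitrary, $F_t$ satisfies condition (b).

Now apply Theorem 2.2 to $F_t/P^k$, with $k$ an integer, and use (1.1). ∎

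Put $d(x):=\min\{1,\ \min_{\sigma\ne1}\operatorname{Re}A_\sigma(x)\}$.

**Proposition 3.4.** *There is an invariant holomorphic function on $\Xi_n$ which agrees with $f(e^{i\alpha}x)$ on $\Xi_n\cap e^{-i\alpha}\mathcal U_n$. It is bounded by $C(1+|x|)^kd(x)^{-k}$.*

**Proof.** The kernel, and hence $F_t$, satisfies the heat equation
$$\partial_tF_t=\sum_j\partial_{z_j}\partial_{w_j}F_t.$$
Let $x\in\Xi_n$. The ball about $x$ of radius $\delta:=c\,d(x)/(1+\|x\|)$ lies in $\Xi_n$. With the integer $k$ of Lemma 3.3, Cauchy's estimates give

$$|\partial_t^jF_t(x)|\le C_j\,\delta^{-2j}\,t^{-k}(1+\|x\|)^{2k}.$$

Expand $F_t$ about $t=1$ by Taylor's formula to order $k$. The remainder is an integral of $\partial_s^{k+1}F_s\,(s-t)^k$ over $t\le s\le1$, and $(s-t)^k\le s^k$ there. Thus

$$|F_t(x)|\le C\delta^{-2k-2}(1+\|x\|)^{2k}\qquad\text{uniformly in }t.$$

By Montel's theorem $F_t$ converges, along a sequence $t\to0$, to an invariant $F\in\mathcal O(\Xi_n)$ with the same bound.

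Take $\kappa=1$ and $\varphi=0$. Then $\psi$ is linear, and its image is a maximally totally real subspace of $\mathbb C^{2n}$. On this subspace $F_t$ is the convolution of $g$ with a Gaussian approximate identity. So $F_t\to g$ at its points off the diagonals.

The subspace contains all points $(\xi,\xi)$ with $\xi$ real. Hence $F=g$ near those with distinct $\xi_j$. By Lemma 1.1, $F=g$ on all of $\Xi_n\cap e^{-i\alpha}\mathcal U_n$. Finally divide by $\prod s_{ij}^m$, using $|s_{ij}|\ge d(x)$. ∎

**Proof of Theorem B(i).** For each $|\alpha|<\pi/2$ we have obtained $f_\alpha\in\mathcal O(e^{i\alpha}\Xi_n)$, which agrees with $f$ wherever both are defined.

Let $x\in e^{i\alpha}\Xi_n$, and join $x$ to a point of $\mathcal U_n$ by a path in $e^{i\alpha}\Xi_n$. For $\beta$ near $\alpha$, a neighbourhood of this path lies in $e^{i\beta}\Xi_n$. Hence $f_\beta(x)=f_\alpha(x)$. The set of $\alpha\in(-\pi/2,\pi/2)$ with $x\in e^{i\alpha}\Xi_n$ is an interval. So the $f_\alpha$ glue together, and Lemma 3.1 completes the proof. ∎

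## 4. Determination of the singularities

### A family of polylogarithms

Write $\tau\prec\sigma$ if $\tau=\sigma\,(ij)$ with $i,j$ in the same cycle of $\sigma$, so that $\tau$ has one more cycle than $\sigma$. Let $<$ be the order generated by $\prec$. For $\tau=\sigma\,(ij)$ we have
$$A_\tau-A_\sigma=(z_i-z_j)(w_{\sigma(i)}-w_{\sigma(j)}).$$

Define recursively $f_1:=1$ and

$$N_\sigma:=\sum_{\tau\prec\sigma}f_\tau,\qquad f_\sigma(\zeta,x):=\int_0^\zeta\frac{N_\sigma(t,x)}{t+A_\sigma(x)}\,dt,\tag{4.1}$$

where we integrate along the segment. The function $f_\sigma$ is holomorphic as long as this segment avoids the points $-A_\tau(x)$ with $1\ne\tau\le\sigma$. It is invariant in $x$, and $f_\sigma(\mu\zeta,\mu x)=f_\sigma(\zeta,x)$.

**Lemma 4.1.** *Where all $s_{ij}\neq0$, the function $N_\sigma$ is locally constant on the hypersurface $\zeta=-A_\sigma(x)$. This holds for any simultaneous analytic continuation of the $f_\tau$, $\tau<\sigma$.*

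**Proof.** Fix $\omega<\sigma$ with two more cycles than $\sigma$. For $\omega\prec\tau\prec\sigma$ put $u_\tau:=(A_\tau-A_\sigma)/(A_\tau-A_\omega)$. We claim that

$$\prod_{\omega\prec\tau\prec\sigma}u_\tau=1.\tag{4.2}$$

Permuting the $w_j$ by $\omega$ reduces this to the case $\omega=1$. If $\sigma$ is a product of two disjoint transpositions, (4.2) follows from the additivity of $A_\sigma$. If $\sigma=(123)$, it follows by multiplying the three cyclic versions of
$$s_{12}-A_\sigma=(z_2-z_3)(w_3-w_1).$$

Next we show by induction that

$$df_\sigma=\sum_{\tau\prec\sigma}f_\tau\;d\log\frac{\zeta+A_\sigma}{A_\sigma-A_\tau}.\tag{4.3}$$

For $\omega\prec\tau\prec\sigma$ one has

$$d\log\frac{\zeta+A_\tau}{A_\tau-A_\omega}\wedge d\log\frac{\zeta+A_\sigma}{A_\sigma-A_\tau}=d\log u_\tau\wedge d\log\frac{\zeta+A_\sigma}{A_\sigma-A_\omega}.$$

To check this, normalize $A_\omega=0$ and $A_\sigma=1$ by an affine change. Both sides then equal $-dA_\tau\wedge d\zeta/\big(A_\tau(1-A_\tau)(\zeta+1)\big)$.

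By (4.2) and the induction hypothesis, the right side of (4.3) is therefore closed. It has the correct $d\zeta$-component, and it vanishes on $\zeta=0$. This proves (4.3) near $\zeta=0$ for generic $x$. The identity persists under analytic continuation.

On $\zeta=-A_\sigma$, formula (4.3) gives $dN_\sigma=\sum_\omega f_\omega\,d\log\prod_\tau u_\tau=0$. ∎

**Lemma 4.2.** *Formula (4.1) defines $f_\sigma$ holomorphically near $[0,\infty)\times(\mathcal U_n\cup\Omega_n)$.*

**Proof.** On $\Omega_n$ no denominator vanishes. On $\mathcal U_n$ we have $s_{ij}\notin(-\infty,0]$, which settles transpositions. For the other $\sigma$ we use induction. It suffices to show that $N_\sigma(t,x)=0$ whenever $x\in\mathcal U_n$ and $t=-A_\sigma(x)\ge0$. By Lemma 4.1 the integrand in (4.1) is then holomorphic.

After a boost, $\xi:=\operatorname{Re}z$ and $\operatorname{Re}w$ are strictly ordered in the same way. Thus $\operatorname{Re}A_\sigma(\xi,w)>0$. For $0\le h\le t$ the points
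$$x_h:=\big(z+h\,\xi/A_\sigma(\xi,w),\ w\big)$$
lie in $\mathcal U_n$ and satisfy $A_\sigma(x_h)=h-t$. By Lemma 4.1, $N_\sigma(t,x)=N_\sigma(0,x_t)$. The last quantity is $0$, since $1$ is not a predecessor of $\sigma$. ∎

### The coefficient of the singularity

**Proposition 4.3.** *Let $\sigma=(1\,2\cdots k)$. Let $x\in Q_k$ be a configuration at which only $1$ and $\sigma$ are tight. Then*
$$C(x):=N_\sigma(-A_\sigma(x),x)=\pm(2\pi i)^{k-2}.$$

**Proof.** For $k=2$ we have $N_\sigma=1$. Let $k\ge3$, and read indices modulo $k$.

In terms of (1.2), the hypothesis says that $z_i$ is touched by $\ell_i$ and $\ell_{i+1}$ and by no other function. Indeed, any further contact would make a shorter cycle tight. We call such a system of points and affine functions a *necklace*.

For a necklace, $-A_\sigma$ is imaginary and every other $-A_\tau$, $\tau\neq1$, lies in the open left half-plane. Hence the $f_\tau$ with $\tau<\sigma$ are holomorphic on $\operatorname{Re}\zeta\ge0$. By Lemma 4.1, $C$ is constant under deformations of the necklace.

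Call a necklace *convex* if $z_1,\dots,z_k$ are the successive vertices of a convex polygon. Then $u=\ell_j$ near the interior of the side $[z_{j-1},z_j]$. For counterclockwise orientation,
$$\operatorname{Im}A_\sigma=\operatorname{Im}\sum_jw_j(z_j-z_{j-1})$$
is the outward flux of $\nabla u$. Since $u$ is convex and not affine on the polygon, $\operatorname{Im}A_\sigma>0$. Complex conjugation reverses the orientation and conjugates $C$.

We prove by induction on $k$ both the formula for $C$ and that every necklace can be deformed into a convex one.

*Step 1: $k=3$.* The cells $\{\ell_j=u\}$ are convex, so no $z_i$ lies between the other two. Thus the necklace is convex and $A_\sigma\ne0$. We have $C=\sum_{i<j}\log(1-A_\sigma/s_{ij})$. The three numbers $1-A_\sigma/s_{ij}$ lie in the same open half-plane bounded by $\mathbb R$, and their product is $1$ by (4.2). Hence $C=\pm2\pi i$.

*Step 2: deformation to a convex necklace.* Let $k\ge4$. After a small perturbation, no three gradients are collinear and no four of the functions agree at a point. The triples of functions which are maximal at a common point then triangulate the convex hull of the $v_j$. Each segment $[v_i,v_{i+1}]$ is an edge of this triangulation.

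These edges bound a simple polygon, triangulated without interior vertices. Such a triangulation has an ear. After a cyclic renumbering, there is thus a point $o$ at which exactly $\ell_{k-1},\ell_k,\ell_1$ are maximal. Delete $\ell_k$, and replace $z_{k-1},z_k$ by $o$. This gives a *reduced* necklace of length $k-1$. Let $u'$ be its maximum function.

Conversely, given a necklace of length $k-1$ with last point $o$, consider vectors $d^-,d^+,v$ such that

$$\begin{gathered}(v_1-v_{k-1})\cdot d^-<0<(v_1-v_{k-1})\cdot d^+,\qquad v\cdot(d^+-d^-)=v_1\cdot d^+-v_{k-1}\cdot d^-,\\ u'(o)+v\cdot(z_i-o)<u'(z_i)\qquad(i\le k-2).\end{gathered}\tag{4.4}$$

For small $\varepsilon>0$ put $z_{k-1}:=o+\varepsilon d^-$ and $z_k:=o+\varepsilon d^+$. Let $\ell_k$ have gradient $v$ and agree with $u'$ at these two points. This is a necklace of length $k$. Our original necklace takes this form when we slide $z_{k-1}$ and $z_k$ towards $o$.

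The admissible pairs $(d^-,d^+)$ form a convex set. For each pair, the admissible $v$ form a convex set containing exactly one point of the open segment $(v_{k-1},v_1)$. That point depends continuously on the data. Hence every deformation of the reduced necklace lifts to the data (4.4), with an arbitrarily prescribed end point. For small $\varepsilon$ it lifts to a deformation of necklaces of length $k$.

By induction we may therefore assume that the reduced necklace is convex, say counterclockwise, and that $d^-=z_{k-2}-o$ and $d^+=z_1-o$. The new polygon is the old one with the corner $o$ cut off. So it is convex.

*Step 3: degeneration.* Let $\nu:=-i(d^+-d^-)$, an outward normal of the new side. Adding a positive multiple of $\nu\cdot(y-z_k)$ to $\ell_k(y)$ lowers it at $z_1,\dots,z_{k-2}$, so it preserves the necklace. We may thus take $w_k=\bar v+\bar\nu/\varepsilon$ and let $\varepsilon\to0$. Then
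$$w_k(z_k-z_{k-1})\to b:=i|d^+-d^-|^2.$$

Denote the data of the reduced necklace by $\sigma'$, $A'_\omega$, $N'_\omega$, $C'$, and its functions (4.1) by $h_\omega$. Put $a:=A'_{\sigma'}$. Both $a$ and $b$ lie on the positive imaginary axis.

For $\omega\in S_{k-1}$ let $\omega^+\in S_k$ be obtained by inserting $k$ after $k-1$ in its cycle. Thus $\sigma=(\sigma')^+$. From $A_\tau=\sum_jw_j(z_j-z_{\tau^{-1}(j)})$ we read off

$$A_\omega\to A'_\omega,\qquad A_{\omega^+}\to A'_\omega+b,\qquad|A_\tau|\to\infty\ \text{ for all other }\tau.$$

Among permutations of the first two kinds, the predecessors of $\omega^+$ are $\omega$ and the $\chi^+$ with $\chi\prec\omega$.

By induction in (4.1), the $f_\tau$ with $\tau<\sigma$ converge locally uniformly on $\{\operatorname{Re}\zeta\ge0\}\setminus\{-a,-b\}$. The limit is $h_\omega$ for the first kind and $0$ for the third. For the second kind it is the solution of

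$$(\zeta+A'_\omega+b)\,\partial_\zeta h_{\omega^+}=h_\omega+\sum_{\chi\prec\omega}h_{\chi^+},\qquad h_{\omega^+}(0)=0.\tag{4.5}$$

For $\operatorname{Re}\zeta>0$, and for all $\omega\le\sigma'$, this system is solved by
$$h_{\omega^+}(\zeta)=\int_0^\zeta\frac{h_\omega(\zeta-t)}{t+b}\,dt.$$
To verify this, differentiate and write $\zeta+A'_\omega+b=(\zeta-t+A'_\omega)+(t+b)$.

Now $C$ is the value of the right side of (4.5) for $\omega=\sigma'$ at $\zeta=-a-b$. Evaluating the left side at $\zeta=\delta-a-b$ gives

$$C=\lim_{\delta\downarrow0}\int_0^{\zeta}N'_{\sigma'}(\zeta-t)\Big(\frac1{t+b}-\frac1{t+b-\delta}\Big)\,dt.$$

The segment of integration passes between the poles $-b$ and $\delta-b$. Push it across the second pole. The residue contributes $\pm2\pi i\,N'_{\sigma'}(-a)=\pm2\pi i\,C'$, and the remaining integral is $O(\delta)$. This completes the induction. ∎

### The envelope over $\mathbb C^*\Xi_n$

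**Proof of Theorem B(ii).** Let $p\colon\widehat{\mathcal U}_n\to\mathbb C^{2n}$ be the projection, and let $\iota\colon\Omega_n\to\widehat{\mathcal U}_n$ be the lift given by (i). Its image is open and connected. We have to show that it is closed in $p^{-1}(\mathbb C^*\Xi_n)$.

Suppose $\iota(x_\nu)\to\hat x$, where $x:=p(\hat x)$ lies in $\mathbb C^*\Xi_n\setminus\Omega_n$. Passing to a subsequence, $\arg A_\sigma(x_\nu)\to\theta_\sigma\in[-\pi,\pi]$ for all $\sigma\neq1$. The differences $|\theta_\sigma-\theta_\tau|$ are at most $\pi$. They are not equal to $\pi$, because the $A_\sigma(x)$ lie in an open half-plane. Since $x\notin\Omega_n$, we may assume after complex conjugation that $\max\theta_\sigma=\pi$.

Near $x$ let $\theta$ be the maximum of the corresponding branches of the $\arg A_\sigma$. It is continuous and satisfies $\theta(e^{i\beta}x')=\theta(x')+\beta$. So $x$ has arbitrarily small neighbourhoods $B$ for which $B^-:=B\cap\{\theta<\pi\}$ is connected. We have $B^-\subseteq\Omega_n$, and $x_\nu\in B^-$ for large $\nu$.

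It follows that $\iota$ agrees on $B^-$ with the local inverse of $p$ at $\hat x$. For small $B$, the extension of every $f\in\mathcal O(\mathcal U_n)$ is therefore bounded on $B^-$.

No two of the forms $A_\sigma$, $\sigma\ne1$, are proportional. So there is an $x'\in B$ at which the maximum $\theta(x')=\pi$ is attained by a single $\sigma$. Then $A_\sigma(x')=-t_0<0$, and $\operatorname{Im}A_\tau(x')>0$ for $\tau\ne1,\sigma$. By additivity, $\sigma$ is a cycle.

Proposition 4.3, applied to the points of $-ix'$ moved by $\sigma$, gives $N_\sigma(t_0,x')\ne0$. Hence, as $\beta\downarrow0$,

$$f_\sigma(t_0,e^{-i\beta}x')=\int_0^{t_0}\frac{N_\sigma(t,e^{-i\beta}x')}{t-t_0e^{-i\beta}}\,dt=N_\sigma(t_0,x')\log\beta+O(1).$$

But $f_\sigma(t_0,\cdot)$ is holomorphic on $\mathcal U_n\cup\Omega_n$ by Lemma 4.2, and it is unbounded on $B^-$. This is a contradiction. ∎

**Example 4.4.** For $n=3$, identity (4.2) shows that $A_{(123)}$ and $A_{(132)}$ satisfy
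$$A^2-(s_{12}+s_{13}+s_{23})A+s_{12}s_{13}+s_{12}s_{23}+s_{13}s_{23}=0.$$
The condition that this equation has a negative root defines the surface $\mathfrak F$ of [KäWi58].

**Corollary 4.5.** *Let $x$ be a Euclidean configuration. Every $f\in\mathcal O(\mathcal U_n)$ extends to the points $\mu x$ with $|\arg\mu|<\frac\pi2+\frac\pi n$. For the regular $n$-gon this angle cannot be increased.*

**Proof.** For a $k$-cycle $\sigma$, diagonalize the cyclic shift. This exhibits $A_\sigma(z,\bar z)$ as a non-negative combination of the numbers $1-e^{2\pi ij/k}$. Hence $|\arg A_\sigma|\le\frac\pi2-\frac\pi n$ for all $\sigma\ne1$. Equality holds for the regular $n$-gon and its two rotations by one step. Now apply Theorem B. ∎

A dilation by $\lambda$ corresponds to $\mu=\lambda^2$, which gives the angle stated in the introduction. Every proper sub-configuration of the regular $n$-gon admits a larger angle. So $\widehat{\mathcal U}_n$ is never cut out by the conditions coming from fewer than $n$ points.

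## 5. Further results

### Allowable surfaces

Let $M\subseteq\mathbb C^2$ be a smooth surface on which $y:=(z+\bar w)/2\in\mathbb C$ is a global coordinate. In other words, $M$ is a graph over the Euclidean plane. Let $\gamma:=dz\,dw$ be the induced complex metric.

Following [KoSe21], $M$ is *allowable* if $\operatorname{Re}\sqrt{\det\gamma}>0$ and $\gamma/\sqrt{\det\gamma}$ has positive definite real part. The second condition says precisely that $\gamma/\sqrt{\det\gamma}$ takes its values in the complex crown of $\mathrm{SL}(2,\mathbb R)/\mathrm{SO}(2)$.

**Proposition 5.1.** *Let $M$ be allowable, and suppose that $\sqrt{\det\gamma}$ has constant argument $\alpha$. Then all configurations of $n$ distinct points of $M$ lie in $e^{i\alpha}\Xi_n$. In particular, every $f\in\mathcal O(\mathcal U_n)$ extends to them.*

**Proof.** Write $w=e^{i\alpha}\bar v$. The volume form is $\pm\frac i2dz\wedge dw$. So the hypotheses say that the form $v\cdot dz$ is closed and that the quadratic form $dz\cdot dv$ is positive definite.

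Put $\eta:=z+v$. Then $|d\eta|^2\ge|dz|^2+|dv|^2\ge2|dy|^2$. By Hadamard's theorem, $\eta$ is a global coordinate on $M$. The form $z\cdot d\eta$ is closed, so $z=\nabla\Phi(\eta)$ for some function $\Phi$. Both $dz\cdot d\eta$ and $dv\cdot d\eta$ are positive definite, which means $0<D^2\Phi<1$.

For distinct points $\eta,\eta'$ the function $\Phi(\cdot)-z\cdot(\cdot)$ is minimal at $\eta$. Comparing with its value at $\eta'-(z'-z)$ gives
$$\Phi(\eta')-\Phi(\eta)-z\cdot(\eta'-\eta)>\tfrac12|z'-z|^2.$$
Summing over the pairs $(\eta_i,\eta_{\sigma(i)})$ yields $\sum_iz_i\cdot(v_i-v_{\sigma(i)})>0$ for $\sigma\neq1$. This is the assertion. ∎

### The integral representation

We need two standard results.

The first is the Ohsawa–Takegoshi–Manivel theorem [De00, Th. 4.1], in the following special case. Let $X\subseteq\mathbb C^N$ be pseudoconvex and let $\phi$ be smooth and plurisubharmonic on $X$. Let $h_1,\dots,h_l$ be bounded holomorphic functions with independent differentials along their common zero set $Z$. If $f\in\mathcal O(Z)$ satisfies
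$$\int_Z|f|^2\,|dh_1\wedge\dots\wedge dh_l|^{-2}e^{-\phi}<\infty,$$
then $f$ has a holomorphic extension in $L^2(X,e^{-\phi})$.

The second concerns a holomorphic function on the tube over an open convex cone. If it is bounded by a polynomial times a negative power of the boundary distance, then it is the Laplace transform of a tempered distribution supported in the dual cone [Vl79, §12].

**Proof of Theorem C.** Let $X\subseteq V\otimes V$ be the tube on which all $\operatorname{Re}A_\sigma>0$, $\sigma\neq1$. Put $Z:=X\cap Y$. By Proposition 3.4 with $\alpha=0$, the function $W_n$ is holomorphic on $Z$ and bounded by $C|P|^kd^{-k}$.

On $V\otimes V$ use the linear coordinates $M_{ij}$, $2\le i,j\le n$, which restrict to $(z_i-z_1)(w_j-w_1)$ on $Y$. Here $M_{22}=A_{(12)}$, so $|M_{22}|\ge d$ on $X$. Hence $Z$ is the zero set of the bounded functions
$$h_{ij}:=(M_{22}M_{ij}-M_{i2}M_{2j})/P^2\qquad(3\le i,j\le n).$$
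Along $Z$ the wedge product of their differentials has norm at least $c\,(d/|P|^2)^{(n-2)^2}$.

Take $e^{-\phi}:=\big(|P|^{-2}\prod_{\sigma\neq1}\operatorname{Re}A_\sigma\big)^L$. The function $\phi$ is plurisubharmonic, and
$$(d^{\,n!}/|P|^2)^L\le e^{-\phi}\le(d/|P|)^L.$$
The algebraic set $Y$ has polynomial volume growth. So for large $L$ the first result applies, and $W_n$ extends to $X$. By the mean value inequality the extension is bounded by powers of $|P|$ and $1/d$.

By the second result, the extension is the Laplace transform of a tempered distribution supported in the cone spanned by the $A_\sigma$. Every non-negative circulation is a non-negative combination of cycles. Hence this cone consists exactly of the forms $\sum m_{ij}z_i(w_i-w_j)$ with $m$ a non-negative circulation. ∎
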